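\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\MM}{\mathfrak M}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Rectifiability and Dirac $\delta$-interactions]{Rectifiability is necessary and sufficient for delta interactions of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Sigma\subset\R^3$ be a bounded set whose surface measure has at most quadratic growth. We prove that $\Sigma$ carries a non-degenerate self-adjoint $\delta$-interaction for the Dirac operator $H$ if and only if it is rectifiable. We then study mollifications of $H+(\epsilon+\mu\beta)\delta_\Sigma$. If $|\epsilon|<|\mu|$, their limits interact only with the rectifiable part of $\Sigma$, and they converge to the free operator exactly when $\Sigma$ is purely unrectifiable. If $|\epsilon|>|\mu|$, the coupling is weak and $\Sigma$ is Ahlfors-David regular, they converge in the norm resolvent sense exactly when $\Sigma$ is uniformly rectifiable. Among arbitrary compact sets of zero volume, those which are invisible to Lorentz scalar interactions are the removable sets for Lipschitz harmonic functions.
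\end{abstract}

\maketitle

\section{Introduction}

Fix a mass $m>0$, let $\sigma=(\sigma_1,\sigma_2,\sigma_3)$ be the Pauli matrices, and put
\[
\alpha_j=\begin{pmatrix}0&\sigma_j\\ \sigma_j&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}I_2&0\\0&-I_2\end{pmatrix},\qquad
\gamma_5=\begin{pmatrix}0&I_2\\ I_2&0\end{pmatrix}.
\]
The operators $D=-i\alpha\cdot\nabla$ and $H=D+m\beta$ are self-adjoint in $L^2(\R^3)^4$ on the domain $H^1(\R^3)^4$. This paper concerns the singular perturbations
\begin{equation}\label{formal}
H+A\delta_\Sigma,\qquad A=\epsilon I_4+\mu\beta,\qquad d:=\epsilon^2-\mu^2,
\end{equation}
where $\epsilon,\mu\in\R$ are the electrostatic and the Lorentz scalar coupling constants.

For smooth surfaces these operators are well understood; see \cite{AMV1,AMV2,BEHL}. Benhellal \cite{B} asked for the weakest geometric assumptions under which they are self-adjoint and their spectrum can be described. He proved self-adjointness on boundaries of uniformly rectifiable domains when $d<0$ or $d>0$ is small, and found the essential spectrum for Lipschitz boundaries. Lipschitz boundaries were studied further in \cite{BHSS,BPZ,BKMP}. A second line of work justifies \eqref{formal} as a limit of regular potentials, with a renormalized matrix $A$. It starts in dimension one \cite{Se} and covers $C^2$ surfaces \cite{MP,BHS1,BHS2}. All these results give sufficient conditions, and all stay within the uniformly rectifiable class, where the Cauchy operator is bounded. This leaves three questions.
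\begin{itemize}
\item[(Q1)] Which sets can carry a self-adjoint $\delta$-interaction?
\item[(Q2)] What happens to regular potentials that concentrate on any other set?
\item[(Q3)] Is uniform rectifiability ever necessary?
\end{itemize}

We answer them for bounded Borel sets $\Sigma$ whose surface measure $S=\mathcal H^2|_\Sigma$ satisfies
\begin{equation}\label{growth}
S(B(x,r))\le C_0r^2\qquad(x\in\R^3,\ r>0).
\end{equation}
The set need not bound a domain, have a normal, or obey a lower density bound.

By a $\delta$-interaction on $\Sigma$ we mean a self-adjoint operator $T$ whose domain is stable under smooth cut-offs, and such that $H\psi-T\psi=g_\psi S$ with $g_\psi\in L^2(S)^4$ for every $\psi\in\dom T$. It is non-degenerate if the functions $g_\psi$ are dense in $L^2(S)^4$. No particular transmission condition is presupposed. The answer to (Q1) is Theorem \ref{thm:rect}:
\[
\Sigma\text{ carries a non-degenerate $\delta$-interaction}\iff\Sigma\text{ is rectifiable}.
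\]
On each rectifiable set we give an explicit self-adjoint realization of \eqref{formal} for every $d<0$, even though the Cauchy operator may be unbounded. We also show that every $\delta$-interaction has the essential spectrum of $H$ and finitely many eigenvalues in $(-m,m)$.

For the other two questions, fix $0\le\rho\in C_c^\infty(B(0,1))$ with $\int\rho=1$, and set
\begin{equation}\label{moll}
\rho_t=t^{-3}\rho(\cdot/t),\qquad V_t=\rho_t*S,\qquad H_t=H+AV_t\qquad(0<t\le1).
\end{equation}
Convergence of self-adjoint operators is meant in the norm resolvent sense unless we say otherwise. For $d<0$, Theorem \ref{thm:scalar} shows that $H_t$ has limit points as $t\to0$, and that each of them is a $\delta$-interaction on the rectifiable part of $\Sigma$ with an explicit transmission condition. In particular,
\[
H_t\longrightarrow H\iff\Sigma\text{ is purely unrectifiable}.
\]
Thus a potential of fixed positive total mass can disappear in the limit. This is unlike the Schr\"odinger case, where every nonzero measure satisfying \eqref{growth} defines a nontrivial form perturbation. Theorem \ref{thm:cap} extends the equivalence to general approximations and to all compact sets of zero volume.

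For $d>0$ the answer to (Q3) is yes. If $\Sigma$ is compact and Ahlfors-David regular, Theorem \ref{thm:electro} gives
\[
H+\epsilon V_t\text{ converges for some }\epsilon\ne0\iff\Sigma\text{ is uniformly rectifiable}.
\]
Without uniform rectifiability, eigenvalues pass through every point of $(-m,m)$ infinitely often as $t\to0$, however weak the coupling.

The passage from Riesz transforms to geometry rests on the theorems of Nazarov, Tolsa and Volberg \cite{NToV1,NToV2}. The main difficulty is to reach their hypotheses, because self-adjointness gives no bound on any singular integral. It only says that the Dirac current, a quadratic expression in $\psi$, has an integrable divergence. Our key step, Proposition \ref{prop:key}, turns this into a pointwise algebraic constraint. At almost every point where the maximal Riesz transform of $S$ is infinite, the values of the densities are isotropic for $\alpha\cdot\xi$, for some unit vector $\xi$. The proof uses the suppressed kernels of Nazarov, Treil and Volberg \cite{NTV2}, and an averaging of antisymmetric kernels in the spirit of Mattila and Verdera \cite{MV}. In the plane, a related link between the resolvent of the Cauchy transform and analytic capacity appears in Murai's work \cite{Mu}.

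Two matters are not settled here. On a rectifiable set with unbounded Riesz transform, we do not prove that the self-adjoint realization, or the limit point of $H_t$, is unique. On uniformly rectifiable sets with $d>0$, we prove convergence only for small $d$.

\textbf{Structure of the paper.} Section 2 contains the definitions and the results we quote. Section 3 proves the constraint on the densities and a criterion for self-adjointness. Section 4 answers (Q1), and Section 5 answers (Q2) and (Q3).

\section{Preliminaries}

\subsection{Notation and definitions}
Balls are closed, and scalar products are antilinear in the first variable. We fix a ball $B_0$ and a constant $C_0$. We denote by $\MM$ the class of positive measures $\omega$ supported in $B_0$ such that $\omega(B(x,r))\le C_0r^2$ for all $x$ and $r$. When a measure is mollified, $B_0$ is taken large enough that the mollifications stay in $\MM$. Constants $C$ are uniform over $\MM$. The word singular refers to Lebesgue measure.

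\begin{definition}
A Borel set $\Sigma$ is \emph{admissible} if $S=\mathcal H^2|_\Sigma$ belongs to $\MM$. It is \emph{rectifiable} if countably many Lipschitz graphs cover it up to an $S$-null set, and \emph{purely unrectifiable} if every Lipschitz graph is $S$-null. We write $\Sigma=\Sigma_r\cup\Sigma_u$ for the splitting into a rectifiable and a purely unrectifiable part.

A compact admissible set is \emph{Ahlfors-David regular} (ADR) if $S(B(x,r))\ge cr^2$ for $x\in\Sigma$ and $r<\operatorname{diam}\Sigma$. It is \emph{uniformly rectifiable} (UR) if, in addition, a fixed fraction of the measure of each such ball lies on the image of a planar disc of radius $r$ under a map with a fixed Lipschitz constant \cite{DS}.
\end{definition}

Let $\omega\in\MM$, and let $M$ be its centred maximal operator. We use that $M$ is bounded in $L^2(\omega)$, that the maximal function of a finite measure is finite $\omega$-a.e., and Lebesgue's differentiation theorem. Summation over dyadic annuli gives, for $x\in\supp\omega$,
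\begin{equation}\label{basic}
\int_{B(x,r)}\frac{d\omega(y)}{|x-y|}\le Cr,\qquad
\int\frac{r\,|g(y)|}{(r+|x-y|)^3}\,d\omega(y)\le C\,Mg(x).
\end{equation}
Put $k(x)=x/(4\pi|x|^3)$ and
\[
R_r[g](x)=\int_{|x-y|>r}k(x-y)g(y)\,d\omega(y),\qquad R_*[g]=\sup_{r>0}|R_r[g]|.
\]
We say that $\omega$ \emph{has bounded Riesz transform} if the operators $R_r$ are uniformly bounded in $L^2(\omega)$. Wherever $R[g]=\lim_{r\to0}R_r[g]$ exists, we write $Wg=i\sigma\cdot R[g]$ for $\C^2$-valued $g$, and $\W g=i\alpha\cdot R[g]$ for $\C^4$-valued $g$. Finally, let
\[
Z(\omega)=\{x\in\supp\omega:\ R_*[1](x)=\infty\}.
\]

We quote four results from harmonic analysis.
\begin{itemize}
\item[(R1)] Let $\Sigma$ be admissible, $\Gamma$ a Lipschitz graph, $F=\Sigma\cap\Gamma$ and $g\in L^2(S)$. Then $R[g]$ exists a.e.\ on $F$ (see \cite{To2}). Moreover, in the norm of $L^2(S)$,
\[
\|R_*[1_Fg]\|+\|1_FR_*[g]\|\le C_\Gamma\|g\|
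\]
(see \cite[Part III]{Da} and also \cite{CM}).
\item[(R2)] If $\mathcal H^2(E)<\infty$ and $\mathcal H^2|_E$ has bounded Riesz transform, then $E$ is rectifiable \cite[Theorem 1.1]{NToV2}. An ADR set has bounded Riesz transform if and only if it is UR \cite{DS,NToV1}.
\item[(R3)] Let $\omega\in\MM$, and let $\kappa(x,y)$ be an antisymmetric kernel with $|\kappa|\le C|x-y|^{-2}$ and $|\nabla\kappa|\le C|x-y|^{-3}$. Suppose that its truncated integrals of the function $1$ are uniformly bounded on $\supp\omega$. Then its maximal truncated operator is bounded in $L^2(\omega)$, with a bound depending only on these constants and on $C_0$. This is the non-doubling $T(1)$ theorem \cite{To1} combined with Cotlar's inequality \cite{NTV1}; compare \cite[Theorem 5.1]{DT}.
\item[(R4)] A compact set $E$ is non-removable for Lipschitz harmonic functions if and only if it supports a nonzero measure with quadratic growth and bounded Riesz transform \cite{Vo}. If $\mathcal H^2(E)<\infty$, then $E$ is removable if and only if it is purely unrectifiable \cite[Theorem 1.2]{NToV2}.
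\end{itemize}

\subsection{Integral operators associated to $H$}
The function $i\alpha\cdot k$ is the fundamental solution of $D$. For $g\in L^2(\omega)^4$ we set $\Psi[g]=(i\alpha\cdot k)*(g\omega)$. For real $\varphi\in C_c^\infty(\R^3)$ we set
\[
K_\varphi g(x)=\int(\varphi(x)-\varphi(y))\,i\alpha\cdot k(x-y)\,g(y)\,d\omega(y).
\]
By \eqref{basic} and Schur's test, $K_\varphi$ is bounded in $L^2(\omega)^4$.

\begin{lemma}\label{lem:basic}
Let $\omega\in\MM$ and $g,h\in L^2(\omega)^4$.
\begin{itemize}
\item[(i)] For $s>1/2$ one has $\|g\omega\|_{H^{-s}}\le C_s\|g\|$. By duality, restriction extends to a bounded map $\gamma:H^s(\R^3)^4\to L^2(\omega)^4$.
\item[(ii)] For $0\le s<1/2$ one has $\|\Psi[g]\|_{H^s}\le C_s\|g\|$. Moreover $D\Psi[g]=g\omega$, and $\gamma v=\Psi^*Dv$ for $v\in H^1$.
\item[(iii)] A function $\psi\in L^2$ satisfies $H\psi=f+g\omega$ with $f\in L^2$ if and only if $\psi=v+\Psi[g]$ with $v\in H^1$. In that case $f=Dv+m\beta\psi$. If $\omega$ is singular, then $\psi$ determines $f$, $g$ and $v$.
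\item[(iv)] For real $\varphi\in C_c^\infty(\R^3)$,
\begin{equation}\label{flux}
\mathcal F_{g,h}(\varphi):=\langle\Psi[g],[D,\varphi]\Psi[h]\rangle_{L^2(\R^3)}=\langle g,K_\varphi h\rangle_{L^2(\omega)}.
\end{equation}
\end{itemize}
\end{lemma}

\textbf{Proof.} For $1/2<s<3/2$ the kernel of $(1-\Delta)^{-s}$ is $O(|x-y|^{2s-3})$, and $2s-3>-2$. So (i) follows from Schur's test. The same test gives
\[
\|\Psi[g]\|_{L^2}^2=\iint\frac{\langle g(x),g(y)\rangle}{4\pi|x-y|}\,d\omega(x)\,d\omega(y)\le C\|g\|^2.
\]
Together with $D\Psi[g]=g\omega\in H^{s-1}$, this proves (ii). For (iii), apply $D$ to $\psi-\Psi[g]$.

For $a,b\in C_c^\infty(\R^3)^4$ we have $\langle D^{-1}a,[D,\varphi]D^{-1}b\rangle=\langle a,[\varphi,D^{-1}]b\rangle$. Take $a=\rho_t*(g\omega)$ and $b=\rho_t*(h\omega)$, and let $t\to0$. The left side tends to $\mathcal F_{g,h}(\varphi)$. On the right, the kernel of $K_\varphi$ is mollified in both variables. It stays bounded by $C_\varphi|x-y|^{-1}$ and converges off the diagonal. Dominated convergence gives (iv). \qed

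\subsection{$\delta$-interactions}
\begin{definition}\label{def:delta}
Let $\omega\in\MM$ be singular. A \emph{$\delta$-interaction on $\omega$} is a self-adjoint operator $T$ in $L^2(\R^3)^4$ with the following properties.
\begin{itemize}
\item[(P1)] Each $\psi\in\dom T$ has a \emph{density} $g_\psi\in L^2(\omega)^4$ such that $H\psi=T\psi+g_\psi\omega$ in the sense of distributions.
\item[(P2)] If $\psi\in\dom T$ and $\varphi\in C_c^\infty(\R^3)$, then $\varphi\psi\in\dom T$.
\end{itemize}
It is \emph{non-degenerate} if its densities are dense in $L^2(\omega)^4$. When $\omega=S$ we speak of a $\delta$-interaction on $\Sigma$.
\end{definition}

The uniqueness in Lemma \ref{lem:basic}(iii) gives
\begin{equation}\label{leibniz}
g_{\varphi\psi}=\varphi g_\psi,\qquad T(\varphi\psi)=\varphi T\psi+[D,\varphi]\psi.
\end{equation}

Suppose now that $\Sigma$ is admissible and rectifiable, and that $d\ne0$. By (R1), $\W g$ exists a.e.\ for every $g\in L^2(S)^4$. We let $H_A^{\max}(\Sigma)$ act by $\psi\mapsto Dv+m\beta\psi$ on the functions $\psi=v+\Psi[g]$, with $v\in H^1(\R^3)^4$ and $g\in L^2(S)^4$, that satisfy
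\begin{equation}\label{trans}
A^{-1}g+\W g+\gamma v=0\quad\text{a.e.}
\end{equation}
On the boundary of a UR domain with normal $N$, the nontangential limits of $\psi$ are $\psi_\pm=\gamma v+\W g\mp\frac i2(\alpha\cdot N)g$. There \eqref{trans} is the usual condition
\[
i(\alpha\cdot N)(\psi_+-\psi_-)+\tfrac12A(\psi_++\psi_-)=0,
\]
and $H_A^{\max}(\Sigma)$ is the operator $H_{\epsilon,\mu}$ of \cite{B}.

\section{Main Tools}

In this section $\omega\in\MM$ is arbitrary and $Z=Z(\omega)$.

\subsection{The Riesz transform stopped at a high level}
For $L\ge1$ and $x\in\R^3$ let
\[
r_L(x)=\sup\{r>0:\ |R_r[1](x)|>L\},\qquad\sup\emptyset=0.
\]
This function is bounded. It is measurable because $R_r[g](x)$ is right-continuous in $r$.

\begin{lemma}\label{lem:stop}
For $g\in L^2(\omega)$,
\[
\Big\|\sup_{r>r_L(\cdot)}|R_r[g]|\Big\|_{L^2(\omega)}\le CL\|g\|_{L^2(\omega)}.
\]
In particular, the restriction of $\omega$ to $\{R_*[1]\le L\}$ has bounded Riesz transform. If $\Sigma$ is admissible, almost every point of $\Sigma_u$ lies in $Z(S)$.
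\end{lemma}

\textbf{Proof.} The function $\theta(x)=\inf_y\,(r_L(y)+|x-y|)$ is $1$-Lipschitz, and $0\le\theta\le r_L$. If $r>\theta(x)$, there is $y$ with $r>r_L(y)+|x-y|$. The growth condition gives $|R_r[1](x)-R_r[1](y)|\le C$, so that
\begin{equation}\label{above}
|R_r[1](x)|\le L+C\qquad\text{for }r>\theta(x).
\end{equation}
Following \cite{NTV2}, consider the antisymmetric kernel
\[
k_\theta(x,y)=\frac{x-y}{4\pi\,(|x-y|^2+\theta(x)\theta(y))^{3/2}}.
\]
Since $\theta$ is $1$-Lipschitz, $|x-y|^2+\theta(x)\theta(y)$ is comparable to $(|x-y|+\theta(x))^2$, and likewise with $\theta(y)$ in place of $\theta(x)$. Hence $k_\theta$ satisfies the kernel bounds in (R3) with absolute constants. Also $|k_\theta(x,y)|\le C\theta(x)^{-2}$, and
\[
|k_\theta(x,y)-k(x-y)|\le C\theta(x)|x-y|^{-3}\qquad\text{if }|x-y|\ge\theta(x).
\]
By \eqref{basic}, the truncated operators $R^\theta_r$ with kernel $k_\theta$ therefore satisfy
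\begin{equation}\label{compare}
\big|R_r^\theta[g](x)-R_{\max(r,\theta(x))}[g](x)\big|\le C\,Mg(x).
\end{equation}
By \eqref{above} and right continuity, $|R^\theta_r[1]|\le CL$ on $\supp\omega$ for all $r>0$. We apply (R3) to $k_\theta/L$ and use \eqref{compare} again. Since $\theta\le r_L$, this gives the estimate.

The second assertion holds because $r_L=0$ on $\{R_*[1]\le L\}$. The third follows from the second and (R2). \qed

\medskip
On $Z$ we have $r_L>0$, and we define $\xi_L(x)=L^{-1}R_{r_L(x)}[1](x)\in\R^3$. The next lemma says that, to leading order, the stopped Riesz transform is a multiplication operator.

\begin{lemma}\label{lem:mult}
On $Z$ one has $1-C/L\le|\xi_L|\le1$. For every $g\in L^2(\omega)$,
\[
L^{-1}R_{r_L(\cdot)}[g]-\xi_L\,g\longrightarrow0\quad\text{in }L^2(\omega|_Z)\quad\text{as }L\to\infty.
\]
\end{lemma}

\textbf{Proof.} Right continuity gives $|\xi_L|\le1$. There is $r\in(r_L/2,r_L]$ with $|R_r[1]|>L$, and for this $r$ we have $|R_r[1]-R_{r_L}[1]|\le C$. This gives the lower bound.

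By Lemma \ref{lem:stop} and right continuity, the linear maps $g\mapsto L^{-1}R_{r_L}[g]-\xi_Lg$ are bounded from $L^2(\omega)$ to $L^2(\omega|_Z)^3$, uniformly in $L$. If $g$ is Lipschitz, then \eqref{basic} gives $|R_r[g]-gR_r[1]|\le C\operatorname{Lip}(g)$ for all $r$. So the claim holds for such $g$, and it follows in general by density. \qed

\subsection{The constraint imposed by the current}
\begin{definition}
A pair $g,h\in L^2(\omega)^4$ is \emph{balanced} if $|\mathcal F_{g,h}(\varphi)|\le C_{g,h}\|\varphi\|_\infty$ for all real $\varphi\in C_c^\infty(\R^3)$.
\end{definition}

Equivalently, the divergence of the current $\langle\Psi[g],\alpha\Psi[h]\rangle$ is a finite measure.

\begin{proposition}\label{prop:key}
Let $(g_j,h_j)$ be finitely many balanced pairs. For $\omega$-a.e.\ $x\in Z$ there is a unit vector $\xi\in\R^3$ such that
\[
\langle g_j(x),(\alpha\cdot\xi)h_j(x)\rangle=0\qquad\text{for all }j.
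\]
\end{proposition}

\textbf{Proof.} Let $(g,h)$ be one of the pairs. Then $\mathcal F_{g,h}(\varphi)=\int\varphi\,d\tau$ for a finite complex measure $\tau$. The function
\[
E(x)=M(|g|^2+|h|^2)(x)+\sup_{r>0}\frac{|\tau|(B(x,r))}{\omega(B(x,r))}
\]
is finite a.e., and $Mg,Mh\le E^{1/2}$. Fix a Lebesgue point $x\in Z$ of $g$ and $h$ with $E(x)<\infty$.

\emph{Step 1: an estimate at doubling radii.} Call $r$ doubling if $\omega(B(x,r))\le8\,\omega(B(x,r/2))$. For such $r$ let $B=B(x,r)$, and choose a smooth $\varphi$ with
\[
1_{B(x,r/2)}\le\varphi\le1_{B(x,3r/4)},\qquad|\nabla\varphi|\le C/r.
\]
Put $a=\int\varphi\,d\omega$, so that $a\ge\omega(B)/8$. Let $g_r=a^{-1}\int\varphi g\,d\omega$ and $h_r=a^{-1}\int\varphi h\,d\omega$. By \eqref{flux},
\[
\int\varphi\,d\tau=i\iint(\varphi(y)-\varphi(y'))\,\langle g(y),\alpha\cdot k(y-y')h(y')\rangle\,d\omega(y)\,d\omega(y').
\]
The left side is $O(aE(x))$. By Schur's test and \eqref{basic}, the contribution of $B\times B$ is at most
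\[
\frac Cr\iint_{B\times B}\frac{|g(y)||h(y')|}{|y-y'|}\,d\omega\,d\omega\le C\|1_Bg\|\,\|1_Bh\|\le CaE(x).
\]
For $y\in\supp\varphi$ and $y'\notin B$ we have $|k(y-y')-k(x-y')|\le Cr|x-y'|^{-3}$. By \eqref{basic}, the region $B\times B^c$ therefore contributes
\[
ia\,\langle g_r,\alpha\cdot R_r[h](x)\rangle+O(aE(x)).
\]
Since $k$ is odd and the $\alpha_j$ are Hermitian, the region $B^c\times B$ contributes
\[
ia\,\langle\alpha\cdot R_r[g](x),h_r\rangle+O(aE(x)).
\]
The integrand vanishes on $B^c\times B^c$. Hence, for every doubling $r$,
\begin{equation}\label{doubling}
\big|\langle g_r,\alpha\cdot R_r[h](x)\rangle+\langle\alpha\cdot R_r[g](x),h_r\rangle\big|\le CE(x).
\end{equation}

\emph{Step 2: passing to a doubling radius.} Let $s_L=2^Jr_L(x)$, where $J\ge0$ is the least integer for which this radius is doubling. Such a $J$ exists because $\omega$ is finite. With $B_j=B(x,2^jr_L)$, minimality and the growth condition give
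\[
\omega(B_j)\le C\,2^{j-J}(2^jr_L)^2\qquad(0\le j\le J).
\]
Summing over the annuli $B_j\setminus B_{j-1}$, we obtain
\begin{equation}\label{shift}
|R_{s_L}[f](x)-R_{r_L}[f](x)|\le C\,Mf(x)\qquad(f\in L^2(\omega)).
\end{equation}
In particular $|R_{s_L}[1](x)|\ge L-C$, which forces $s_L\to0$ as $L\to\infty$. Since $s_L$ is doubling and $x$ is a Lebesgue point, $g_{s_L}\to g(x)$ and $h_{s_L}\to h(x)$.

\emph{Step 3: the limit.} Choose $L_n\to\infty$ so that the convergence in Lemma \ref{lem:mult} holds a.e.\ on $Z$ for all the $g_j$ and $h_j$. Take $r=s_{L_n}$ in \eqref{doubling}, divide by $L_n$, and use \eqref{shift}. For a.e.\ $x\in Z$ and all $j$, this gives
\[
2\langle g_j(x),(\alpha\cdot\xi_{L_n}(x))h_j(x)\rangle\longrightarrow0.
\]
Any cluster point $\xi$ of $\xi_{L_n}(x)$ is a unit vector with the required property. \qed

\subsection{A criterion for self-adjointness}
\begin{lemma}\label{lem:sa}
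Let $\omega\in\MM$ be singular, and let $G$ be bounded and self-adjoint in $L^2(\omega)^4$. Then the operator $T\psi=Dv+m\beta\psi$, defined on the functions $\psi=v-\Psi[G\gamma v]$ with $v\in H^1(\R^3)^4$, is self-adjoint and satisfies \textup{(P1)}.
\end{lemma}

\textbf{Proof.} By Lemma \ref{lem:basic}(iii), $T$ is well defined and satisfies (P1). Since $D$ is self-adjoint and injective, $D^{-1}$ is self-adjoint on the range of $D$. So is its bounded perturbation $Q=D^{-1}-\Psi G\Psi^*$. By Lemma \ref{lem:basic}(ii), $\psi=QDv$. As $\psi$ determines $v$, the operator $Q$ is injective. Thus $T=Q^{-1}+m\beta$ is self-adjoint. \qed

\section{Delta interactions and rectifiability}

\subsection{The sets that carry a $\delta$-interaction}
Let $\Sigma$ be admissible and rectifiable, and cover it up to a null set by Lipschitz graphs $\Gamma_j$. Let $W_0$ be the restriction of $W$ to those $f\in L^2(S)^2$ that vanish outside a finite union of the $\Gamma_j$. By (R1), $W_0$ is a densely defined operator in $L^2(S)^2$. The truncations $i\sigma\cdot R_r$ are self-adjoint, so (R1) and dominated convergence give
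\begin{equation}\label{dual}
\langle W_0f,g\rangle=\int\langle f,Wg\rangle\,dS\qquad(f\in\dom W_0,\ g\in L^2(S)^2).
\end{equation}
Hence $W_{\max}:=W_0^*$ is the operator $W$ on $\{g\in L^2(S)^2:Wg\in L^2(S)^2\}$. Its adjoint $W_{\min}=\overline{W_0}\subset W_{\max}$ does not depend on the choice of graphs.

We define $H_A(\Sigma)$ as the restriction of $H_A^{\max}(\Sigma)$ to the functions whose density lies in $\dom W_{\min}\oplus\dom W_{\max}$. Treating the upper and lower components asymmetrically is an idea familiar from distinguished extensions of Dirac--Coulomb operators \cite{EL}.

\begin{theorem}\label{thm:rect}
An admissible set $\Sigma$ carries a non-degenerate $\delta$-interaction if and only if it is rectifiable. More precisely:
\begin{itemize}
\item[(i)] For every $\delta$-interaction on $\Sigma$, the values of any three densities are linearly dependent at almost every point of $\Sigma_u$.
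\item[(ii)] If $\Sigma$ is rectifiable and $d<0$, then $H_A(\Sigma)$ is a non-degenerate $\delta$-interaction. It equals $H_A^{\max}(\Sigma)$ if $S$ has bounded Riesz transform.
\end{itemize}
\end{theorem}

We first prove the obstruction for general measures.

\begin{lemma}\label{lem:rank}
Let $T$ be a $\delta$-interaction on a singular measure $\omega\in\MM$. Then the values of any three densities are linearly dependent a.e.\ on $Z(\omega)$. If $T$ is non-degenerate, then $\omega(Z(\omega))=0$.
\end{lemma}

\textbf{Proof.} Let $\psi=v+\Psi[g]$ and $\psi'=v'+\Psi[g']$ belong to $\dom T$. By \eqref{leibniz} and the symmetry of $T$,
\[
\langle\psi,[D,\varphi]\psi'\rangle=\langle T\psi,\varphi\psi'\rangle-\langle\psi,\varphi T\psi'\rangle=O(\|\varphi\|_\infty).
\]
Expand the left side. Every term containing $v$ or $v'$ is $O(\|\varphi\|_\infty)$. Indeed, $[D,\varphi]$ is skew-adjoint, and
\begin{align*}
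\langle v,[D,\varphi]v'\rangle&=\langle Dv,\varphi v'\rangle-\langle v,\varphi Dv'\rangle,\\
\langle\Psi[g],[D,\varphi]v'\rangle&=\langle g,\varphi\gamma v'\rangle-\langle\Psi[g],\varphi Dv'\rangle.
\end{align*}
The remaining term is $\mathcal F_{g,g'}(\varphi)$. So every pair of densities is balanced.

Apply Proposition \ref{prop:key} to the nine pairs formed from three densities. At a.e.\ $x\in Z(\omega)$, the span $X\subset\C^4$ of their values is orthogonal to $(\alpha\cdot\xi)X$ for some unit vector $\xi$. Since $\alpha\cdot\xi$ is invertible, $\dim X\le2$.

If $T$ is non-degenerate, three linearly independent constant vectors are a.e.\ limits of densities. Linear dependence passes to limits, so $Z(\omega)$ must be null. \qed

\medskip
\textbf{Proof of Theorem \ref{thm:rect}.} Assertion (i) and the necessity of rectifiability follow from Lemmas \ref{lem:rank} and \ref{lem:stop}.

For (ii), note that the operator
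\[
\W'=\begin{pmatrix}0&W_{\max}\\ W_{\min}&0\end{pmatrix}
\]
is self-adjoint on $\dom W_{\min}\oplus\dom W_{\max}$. As in \cite{B}, we use that it anticommutes with $\beta$. This gives $(\W'-\mu\beta/d)^2=\W'^2+\mu^2/d^2$. Since $A^{-1}=(\epsilon-\mu\beta)/d$, the self-adjoint operator $\Lambda=A^{-1}+\W'$ is invertible, with
\begin{equation}\label{gap}
\|\Lambda^{-1}\|\le\frac{|d|}{|\mu|-|\epsilon|}=|\mu|+|\epsilon|.
\end{equation}
Thus $H_A(\Sigma)$ is the operator of Lemma \ref{lem:sa} with $G=\Lambda^{-1}$. It is self-adjoint and satisfies (P1). Its densities form the space $\Lambda^{-1}\gamma H^1$. This space is dense, because $\gamma H^1$ is dense and $\Lambda^{-1}$ is bounded with dense range.

To check (P2), let $\psi=v+\Psi[g]$ be in the domain, and let $\varphi$ be real. The function $w=\varphi\Psi[g]-\Psi[\varphi g]$ satisfies $Dw=[D,\varphi]\Psi[g]\in L^2$. So $w\in H^1$, and $\gamma w=\Psi^*Dw=K_\varphi g$ by \eqref{flux}. Multiplication by $\varphi$ preserves $\dom W_0$ and has a bounded commutator with $W$. It therefore preserves $\dom W_{\min}$ and $\dom W_{\max}$, and
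\[
\Lambda(\varphi g)=\varphi\Lambda g-K_\varphi g=-\gamma(\varphi v+w).
\]
This says that $\varphi\psi=(\varphi v+w)+\Psi[\varphi g]$ lies in the domain.

Finally, if $S$ has bounded Riesz transform, then $W_0$ is bounded and $W_{\min}=W_{\max}$. \qed

\begin{remark}
The number three in (i) is optimal, and the case $d=0$ is a true exception. Let $P=(1+\beta)/2$, and take $G=2\epsilon P$ with $\epsilon\neq0$ in Lemma \ref{lem:sa}. This realizes \eqref{formal} with $\mu=\epsilon$. Since $PK_\varphi P=0$, the preceding argument gives (P2) on every admissible set. The densities are dense in $PL^2(S)^4$.
\end{remark}

\subsection{Spectral properties}
\begin{proposition}\label{prop:spec}
Let $T$ be a $\delta$-interaction on a singular measure $\omega\in\MM$. Then $\dom T\subset H^s(\R^3)^4$ for all $s<1/2$,
\[
\mathrm{Sp}_{\mathrm{ess}}(T)=(-\infty,-m]\cup[m,\infty),
\]
and $T$ has finitely many eigenvalues in $(-m,m)$, counted with multiplicity.
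\end{proposition}

\textbf{Proof.} By the closed graph theorem, $\psi\mapsto g_\psi$ is bounded in the graph norm of $T$. For $\psi=(T-i)^{-1}f$ we have
\begin{equation}\label{resdiff}
\psi=(H-i)^{-1}f+(H-i)^{-1}(g_\psi\omega).
\end{equation}
By Lemma \ref{lem:basic}(i), $\dom T$ embeds continuously in $H^s$ for $s<1/2$. A bounded subset of $H^{-3/4}$ whose elements are supported in $B_0$ is relatively compact in $H^{-1}$. So the resolvent difference is compact, and Weyl's theorem gives the essential spectrum.

For the last claim we use a standard localization; compare \cite{HOP}. Take real smooth functions with $\chi_1^2+\chi_2^2=1$, such that $\chi_1$ and $1-\chi_2$ have compact support and $\chi_2=0$ on $B_0$. Put $q=|\nabla\chi_1|^2+|\nabla\chi_2|^2$ and $\psi_j=\chi_j\psi$. By \eqref{leibniz}, $\psi_2\in H^1$ and
\[
\|T\psi\|^2-m^2\|\psi\|^2=\Big(\|T\psi_1\|^2-\int(m^2+q)|\psi_1|^2\Big)+\Big(\|\nabla\psi_2\|^2-\int q|\psi_2|^2\Big).
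\]
Each bracket is nonnegative for $\psi$ in a subspace of finite codimension. For the first, this holds because $\dom T$ embeds compactly in $L^2(\supp\chi_1)^4$. For the second, it holds because $-\Delta-q$ has finitely many negative eigenvalues. Hence the spectral subspace of $T$ for $(-m,m)$ is finite dimensional. \qed

\section{On the approximation by regular potentials}

\subsection{Compactness}
Call $\omega\in\MM$ \emph{regular} if $\omega=V\,dx$ with $V$ bounded, or if $\omega$ is the surface measure of an admissible set $\Sigma'$ and has bounded Riesz transform. In both cases $\W$ is bounded and self-adjoint in $L^2(\omega)^4$. In the second case this uses (R1) and (R2).

We write $H+A\omega$ for $H+AV$ in the first case. In the second case, which we use only for $d<0$, it stands for $H_A(\Sigma')$. In both cases the domain is stable under smooth cut-offs. Its elements have the form $\psi=v+\Psi[g]$, where $H\psi=(H+A\omega)\psi+g\omega$ and \eqref{trans} holds. For $\omega=V\,dx$ one takes $g=-A\psi$.

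\begin{lemma}\label{lem:vanish}
Let $\omega_n\in\MM$ be regular and converge weakly to $\omega$. Suppose that $g_n$ and $\W_ng_n$ are bounded in $L^2(\omega_n)^4$, uniformly in $n$. Then a subsequence of $g_n\omega_n$ converges weakly to $g\omega$, where $g\in L^2(\omega)^4$ and $g=0$ a.e.\ on $Z(\omega)$.
\end{lemma}

\textbf{Proof.} We have $|\int\varphi g_n\,d\omega_n|\le C\|\varphi\|_{L^2(\omega_n)}$ for continuous $\varphi$. So a subsequence converges weakly, and the limit has the form $g\omega$ with $g\in L^2(\omega)^4$. By Lemma \ref{lem:basic}(ii) and Rellich's theorem, $\Psi_n[g_n]\to\Psi[g]$ in $L^2_{\mathrm{loc}}$.

Define an antilinear map on $\C^4=\C^2\oplus\C^2$ by $\mathcal J(a,b)=(\sigma_2\bar a,\sigma_2\bar b)$. Both $\mathcal J$ and $\gamma_5$ commute with each $i\alpha_j$, while $\beta$ anticommutes with them. Let $O$ be one of the eight maps $\beta^{l_1}\gamma_5^{l_2}\mathcal J^{l_3}$ with $l_1,l_2,l_3\in\{0,1\}$. Since $k$ is real, $\W_nO=\pm O\W_n$ and $\Psi_nO=\pm O\Psi_n$. Therefore
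\[
|\mathcal F_{Og_n,g_n}(\varphi)|=|\langle Og_n,\varphi\W_ng_n\rangle-\langle\W_nOg_n,\varphi g_n\rangle|\le C\|\varphi\|_\infty.
\]
The first expression for $\mathcal F$ in \eqref{flux} passes to the limit. So all eight pairs $(Og,g)$ are balanced.

If $g(x)\ne0$, the vectors $Og(x)$ span $\C^4$. Indeed, $\beta$ and $\gamma_5$ let us isolate and interchange the two components, and $a,\sigma_2\bar a$ is an orthogonal basis of $\C^2$ for $a\ne0$. By Proposition \ref{prop:key}, for a.e.\ $x\in Z(\omega)$ all these vectors are orthogonal to $(\alpha\cdot\xi)g(x)$ for some unit vector $\xi$. This forces $g(x)=0$. \qed

\begin{proposition}\label{prop:compact}
Let $d\neq0$, and let $\omega_n\in\MM$ be regular and converge weakly to a singular measure $\omega$. Assume that
\begin{equation}\label{unif}
\sup_n\|(A^{-1}+\W_n)^{-1}\|<\infty.
\end{equation}
Then a subsequence of $T_n=H+A\omega_n$ converges to a $\delta$-interaction $T$ on $\omega$ whose densities vanish a.e.\ on $Z(\omega)$.

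Moreover, for $f\in L^2$ write $(T_n-i)^{-1}f=v_n+\Psi_n[g_n]$ and $(T-i)^{-1}f=v+\Psi[g]$. Along this subsequence, $\|g_n\|\le C\|f\|$, $g_n\omega_n\to g\omega$ in $H^{-1}$, and $v_n\rightharpoonup v$ in $H^1$.
\end{proposition}

By the argument for \eqref{gap}, condition \eqref{unif} is automatic when $d<0$.

\medskip
\textbf{Proof.} Let $z=\pm i$ and $\psi_n=(T_n-z)^{-1}f=v_n+\Psi_n[g_n]$. Then $Dv_n=f+(z-m\beta)\psi_n$, so Lemma \ref{lem:basic}(ii) gives $\|\gamma v_n\|_{L^2(\omega_n)}\le C\|f\|$. From \eqref{trans} and \eqref{unif} we get
\begin{equation}\label{apriori}
\|g_n\|+\|\W_ng_n\|+\|v_n\|_{H^1}\le C\|f\|.
\end{equation}
As in \eqref{resdiff}, the operators $\Delta_n(z)=(T_n-z)^{-1}-(H-z)^{-1}$ map the unit ball into a compact set independent of $n$. Also $\Delta_n(-i)=\Delta_n(i)^*$. So if $P_j$ are finite-rank orthogonal projections increasing to the identity, then $P_j\Delta_n(i)P_j\to\Delta_n(i)$ in norm, uniformly in $n$. It follows that a subsequence of $(T_n-i)^{-1}$ has a norm limit $\mathcal R$.

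By \eqref{apriori} and Lemma \ref{lem:vanish}, $(H-i)\mathcal Rf=f+g\omega$, where $g\in L^2(\omega)^4$ vanishes a.e.\ on $Z(\omega)$. Since $\omega$ is singular, $\mathcal R$ is injective. The operator $1+2i\mathcal R$ is a norm limit of unitary operators, and $1$ is not an eigenvalue of it. It is thus the Cayley transform of a self-adjoint operator $T$, and $\mathcal R=(T-i)^{-1}$.

We have already checked (P1). For (P2), take $z=i$ and pass to the limit in $T_n(\varphi\psi_n)=\varphi T_n\psi_n+[D,\varphi]\psi_n$. The remaining claims follow from \eqref{apriori} and the identity $g_n\omega_n=(H-i)\psi_n-f$. \qed

\subsection{Dominant Lorentz scalar coupling}
Let $H_t$ be as in \eqref{moll}. For $d<\pi^2$ with $d\ne0$, put
\[
\widetilde A=\frac{\tan(\sqrt d/2)}{\sqrt d/2}\,A.
\]
The scalar factor is positive. This is the renormalization known for smooth surfaces \cite{MP,BHS1,BHS2}.

\begin{theorem}\label{thm:scalar}
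Let $\Sigma$ be admissible and $d<0$.
\begin{itemize}
\item[(i)] Every sequence $t_n\to0$ has a subsequence along which $H_{t_n}$ converges. The limit is a $\delta$-interaction on $\Sigma_r$, and it is a restriction of $H^{\max}_{\widetilde A}(\Sigma_r)$.
\item[(ii)] If $\Sigma$ is purely unrectifiable, then $H_t\to H$. Otherwise no sequence $H_{t_n}$ with $t_n\to0$ converges to $H$, even in the strong resolvent sense.
\item[(iii)] If $\mathcal H^2|_{\Sigma_r}$ has bounded Riesz transform, then $H_t\to H_{\widetilde A}(\Sigma_r)$. This applies to every UR set.
\end{itemize}
\end{theorem}

To identify the limit we work in a space independent of $t$, as is done for tubular neighbourhoods in \cite{MP,BHS1}. Let $\omega_t=V_t\,dx$, and let $\W_t$ be the corresponding operator $\W$. Set
\[
\mathfrak h=L^2(dS(x)\,\rho(p)dp)^4,\qquad\Pi h(x)=\int h(x,p)\rho(p)\,dp.
\]
The map $U_tg(x,p)=g(x+tp)$ is an isometry from $L^2(\omega_t)^4$ into $\mathfrak h$. The operator $\widetilde\W_t=U_t\W_tU_t^*$ has kernel $i\alpha\cdot k(x-y+t(p-q))$.

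Let $Y_t=i\alpha\cdot R_{4t}$, acting in $L^2(S)^4$. Let $N$ be a measurable unit normal on $\Sigma_r$, and define a bounded self-adjoint operator in $\mathfrak h$ by
\[
\mathcal Xh(x,p)=1_{\Sigma_r}(x)\,\frac i2\,\alpha\cdot N(x)\int\sgn\big(N(x)\cdot(p-q)\big)\,h(x,q)\rho(q)\,dq.
\]

\begin{lemma}\label{lem:lift}
The following hold.
\begin{itemize}
\item[(i)] $\|\widetilde\W_t-Y_t\Pi\|\le C$. This remains true with any measure of $\MM$ in place of $S$.
\item[(ii)] Let $f(x,p)=f_1(x)f_2(p)$, where $f_1\in L^2(S)^4$ vanishes off a Lipschitz graph $\Gamma$ and $f_2$ is smooth and scalar. Then $\widetilde\W_tf\to\W\Pi f+\mathcal Xf$ in $\mathfrak h$.
\end{itemize}
\end{lemma}

\textbf{Proof.} For $|x-y|>4t$ the two kernels in (i) differ by $O(t|x-y|^{-3})$. For $|x-y|\le4t$, the integral of $|k(x-y+t(p-q))|$ against $\rho(q)dq$, or against $\rho(p)dp$, is $O(t^{-2})$. Schur's test gives (i).

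For (ii), put $\eta=f_2\rho$, $c=\int\eta$ and
\[
\kappa_p(w)=(k*\eta)(w+p)-c\,k(w)1_{|w|>1}.
\]
Then $|\kappa_p(w)|\le C_\eta(1+|w|)^{-3}$ for $|p|\le1$, and
\[
\widetilde\W_tf(x,p)=i\alpha\cdot\Big(cR_t[f_1](x)+\frac1{t^2}\int\kappa_p\Big(\frac{x-y}t\Big)f_1(y)\,dS(y)\Big).
\]
This is dominated by a multiple of $R_*[f_1]+Mf_1$, which lies in $L^2(S)$ by (R1). It therefore suffices to find the pointwise limit.

The first term tends a.e.\ to $\W\Pi f$. The second tends to zero for $x\notin\Gamma$. Almost every $x\in\Sigma\cap\Gamma$ is a Lebesgue point of $f_1$ on $\Gamma$ at which $\Gamma$ has a tangent plane $P=N(x)^\perp$. At such a point the rescaled integral tends to $\big(\int_P\kappa_p\,d\mathcal H^2\big)f_1(x)$, its tails being controlled by $Mf_1(x)$. A direct computation gives
\[
\lim_{\ell\to\infty}\int_{P\cap B(0,\ell)}k(w+b)\,d\mathcal H^2(w)=\tfrac12\sgn(N\cdot b)\,N,
\]
boundedly for $|b|\le2$, $b\notin P$. Since $k$ is odd, it follows that
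\[
\int_P\kappa_p\,d\mathcal H^2=\tfrac12N\int\sgn(N\cdot(p-q))\,\eta(q)\,dq.
\]
This proves (ii). \qed

\begin{lemma}\label{lem:identify}
Let $d<\pi^2$, $d\ne0$, and apply Proposition \ref{prop:compact} to $\omega_{t_n}$ with $t_n\to0$, assuming \eqref{unif}. Then the limit $T$ is a restriction of $H^{\max}_{\widetilde A}(\Sigma_r)$.
\end{lemma}

\textbf{Proof.} We use the notation of Proposition \ref{prop:compact}. By Lemma \ref{lem:stop}, $g=0$ a.e.\ on $\Sigma_u$. After passing to a subsequence, $h_n=U_{t_n}g_n$ converges weakly in $\mathfrak h$ to some $h$, and $\Pi h=g$. Condition \eqref{trans} becomes
\begin{equation}\label{lifted}
A^{-1}h_n+\widetilde\W_{t_n}h_n+U_{t_n}v_n=0.
\end{equation}
For $|p|\le1$ we have $\|v_n(\cdot+tp)-v_n\|_{H^{3/4}}\le Ct^{1/4}\|v_n\|_{H^1}$. By Lemma \ref{lem:basic}(i), it follows that $U_{t_n}v_n\rightharpoonup\gamma v$ in $\mathfrak h$.

Test \eqref{lifted} against the functions of Lemma \ref{lem:lift}(ii), move $\widetilde\W_{t_n}$ onto the test function, and use \eqref{dual} in the limit. We obtain
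\[
A^{-1}h+\mathcal Xh=-u\quad\text{a.e.\ over }\Sigma_r,\qquad\text{where }u=\gamma v+\W g.
\]
Fix a point $x$ at which this holds for a.e.\ $p$. Under $\rho(p)dp$, the variable $s=\int_{N\cdot q<N\cdot p}\rho(q)\,dq$ is uniformly distributed on $[0,1]$. The equation shows that $y=A^{-1}h(x,\cdot)$ is a function of $s$ alone, and that
\[
y(s)=-u(x)+\frac{\mathsf B}2\Big(\int_0^sy-\int_s^1y\Big),\qquad\mathsf B=-i(\alpha\cdot N)A.
\]
Thus $y'=\mathsf By$ and $y(0)+y(1)=-2u(x)$. Since $\mathsf B^2=-d$, we get
\[
\cos(\sqrt d/2)\,y(\tfrac12)=-u(x),\qquad\int_0^1y=\frac{\sin(\sqrt d/2)}{\sqrt d/2}\,y(\tfrac12).
\]
Therefore $g(x)=A\int_0^1y=-\widetilde Au(x)$. This is \eqref{trans} for $\widetilde A$. \qed

\medskip
\textbf{Proof of Theorem \ref{thm:scalar}.} Proposition \ref{prop:compact} and Lemma \ref{lem:identify} give (i).

If $S(\Sigma_r)=0$, every limit point is a self-adjoint restriction of $H$, so it equals $H$. Conversely, suppose that $H_{t_n}\to H$ in the strong resolvent sense. Then (i) gives $H\subset H^{\max}_{\widetilde A}(\Sigma_r)$. By \eqref{trans}, $\gamma v=0$ a.e.\ on $\Sigma_r$ for every $v\in H^1$, and so $S(\Sigma_r)=0$. This proves (ii).

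In case (iii), $H^{\max}_{\widetilde A}(\Sigma_r)=H_{\widetilde A}(\Sigma_r)$ is self-adjoint by Theorem \ref{thm:rect}. It is therefore the only limit point. \qed

\subsection{Dominant electrostatic coupling}
\begin{theorem}\label{thm:electro}
Let $\Sigma$ be admissible and $d>0$.
\begin{itemize}
\item[(i)] If $S$ has bounded Riesz transform, there is $d_0=d_0(\Sigma,\rho)>0$ such that, for $d<d_0$, the operator $H^{\max}_{\widetilde A}(\Sigma)$ is self-adjoint and $H_t$ converges to it.
\item[(ii)] Otherwise, for each $a\in(-m,m)$ there is a sequence $t_n\to0$ such that $a$ is an eigenvalue of every $H_{t_n}$. The family $H_t$ has no norm resolvent limit.
\item[(iii)] If $\Sigma$ is purely unrectifiable, then for every $f\in L^2(\R^3)^4$,
\[
\lim_{t\to0}\int_\R\big\|(H+\lambda AV_t-i)^{-1}f-(H-i)^{-1}f\big\|^2\frac{d\lambda}{1+\lambda^2}=0.
\]
\end{itemize}
In particular, for an ADR set $\Sigma$ the following are equivalent: $\Sigma$ is UR; $H+\epsilon V_t$ converges for all small $\epsilon$; $H+\epsilon V_t$ converges for one $\epsilon\ne0$.
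\end{theorem}

For (ii), one large eigenvalue of $Y_t$ is not enough: we need arbitrarily many. For a compact self-adjoint operator, let $\lambda_j$ denote its $j$-th largest positive eigenvalue, or zero if there is none.

\begin{lemma}\label{lem:many}
If $S$ has unbounded Riesz transform, then $\limsup_{t\to0}\lambda_j(Y_t)=\infty$ for every $j$.
\end{lemma}

\textbf{Proof.} The anticommutators of $Y_t$ with the $\alpha_l$ are $2i$ times the components of $R_{4t}$. Hence $\limsup_{t\to0}\|Y_t\|=\infty$, and it suffices to prove that
\begin{equation}\label{many}
\|Y_t\|\le C(\lambda_j(Y_t)+j).
\end{equation}
Call a ball $B$ heavy if $\|1_BY_t1_B\|>\lambda_j(Y_t)+jC_0$. Since $1_BY_t1_B$ anticommutes with $\beta$, its norm is its top eigenvalue. If two balls $B,B'$ have disjoint doubles, the growth condition gives $\|1_BY_t1_{B'}\|\le C_0$. So there cannot be $j$ heavy balls with pairwise disjoint doubles. Otherwise the Rayleigh quotient of $Y_t$ would exceed $\lambda_j(Y_t)$ on the span of their top eigenvectors, which has dimension $j$.

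If no ball is heavy, \eqref{many} is clear. Otherwise, note that heavy balls have radius at least $2t$. Choose heavy balls one after another, each with its double disjoint from the earlier doubles, and with radius at most twice the infimum of the radii still available. The process stops after fewer than $j$ steps. Let $X$ be the set of their centres, and put $\ell(x)=\dist(x,X)$. The double of any heavy ball $B(x,r)$ meets the double of some chosen ball, and the first such ball has radius at most $2r$. Hence $\ell(x)\le6r$.

Take a Whitney covering of $\R^3\setminus X$ by balls $B(y_l,\ell(y_l)/20)$ whose doubles $B_l'$ have bounded overlap. Let $(E_l)$ be a Borel partition subordinate to this covering. No $B_l'$ is heavy, so
\[
\Big\|\sum_l1_{E_l}Y_t1_{B_l'}\Big\|\le C(\lambda_j(Y_t)+j).
\]
If $x\in E_l$ and $y\notin B_l'$, then $|x-y|\ge\ell(x)/21$. The kernel of the remaining part of $Y_t$ is therefore at most
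\[
C\sum_{b\in X}(|x-b|+|y-b|)^{-2}.
\]
Each summand defines an operator of norm at most $C$ in $L^2(S)$, by Schur's test with the weight $|y-b|^{-1}$. This proves \eqref{many}. \qed

\medskip
\textbf{Proof of Theorem \ref{thm:electro}.} Since $d>0$, we have $A=\sgn(\epsilon)|A|$. The operator $\W_t$ is block off-diagonal, so
\begin{equation}\label{sqrtd}
|A|^{1/2}\W_t|A|^{1/2}=\sqrt d\,\W_t.
\end{equation}

(i) By Lemma \ref{lem:lift}(i), $\sup_t\|\W_t\|\le L$ for some $L>0$. Take $d_0=\min(\pi^2,L^{-2})$. For $d<d_0$, \eqref{sqrtd} and a Neumann series give \eqref{unif}. The set $\Sigma$ is rectifiable by (R2). By Proposition \ref{prop:compact} and Lemma \ref{lem:identify}, every sequence $H_{t_n}$ with $t_n\to0$ has a self-adjoint limit point $T\subset T':=H^{\max}_{\widetilde A}(\Sigma)$. For $\psi=v+\Psi[g]$ and $\psi'=v'+\Psi[g']$ in $\dom T'$, Lemma \ref{lem:basic}(ii) gives
\[
\langle T'\psi,\psi'\rangle-\langle\psi,T'\psi'\rangle=\langle\gamma v,g'\rangle-\langle g,\gamma v'\rangle.
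\]
The right side vanishes by \eqref{trans}, because $\W$ is bounded and self-adjoint. So $T'$ is symmetric, and $T=T'$.

(ii) Consider the Birman--Schwinger operator
\[
Q_t=-\sgn(\epsilon)\,|A|^{1/2}V_t^{1/2}(H-a)^{-1}V_t^{1/2}|A|^{1/2}.
\]
It is compact, self-adjoint and norm continuous in $t\in(0,1]$. The number $a$ is an eigenvalue of $H_t$ exactly when $1$ is an eigenvalue of $Q_t$.

The kernel of $(H-a)^{-1}$ is $i\alpha\cdot k(x-y)+O(|x-y|^{-1})$. By \eqref{basic}, the error term contributes to $Q_t$ an operator that is bounded uniformly in $t$. We now use \eqref{sqrtd}, the identity $\beta\W_t\beta=-\W_t$, Lemma \ref{lem:lift}(i) and the min-max principle. They give
\[
\lambda_j(Q_t)\ge\sqrt d\,\lambda_j(Y_t)-C.
\]
Given $t_0\in(0,1]$, choose $j$ with $\lambda_j(Q_{t_0})<1$. By Lemma \ref{lem:many}, $\lambda_j(Q_t)>1$ for some $t<t_0$. By continuity, $\lambda_j(Q_t)=1$ for some $t<t_0$. This proves the first claim.

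Suppose that $H_t$ had a norm resolvent limit $T$. The first claim would give $(-m,m)\subset\mathrm{Sp}(T)$. But $(T-i)^{-1}-(H-i)^{-1}$ would be a norm limit of compact operators, so the spectrum of $T$ in $(-m,m)$ would be discrete. This is a contradiction.

(iii) We may assume that $A>0$. The function $\psi_t(\lambda)=(H+\lambda AV_t-i)^{-1}f$ is analytic near the closed lower half-plane, where its norm is at most $\|f\|$. Put $\psi_0=(H-i)^{-1}f$.

First let $\psi=\psi_t(-i)$. Taking imaginary parts in $\langle\psi,f\rangle$ gives $\int V_t\langle\psi,A\psi\rangle\,dx\le\|f\|^2$. Thus $g_t=iA\psi$ is bounded in $L^2(\omega_t)^4$, and $(H-i)\psi=f+g_t\omega_t$. Write $\psi=v_t+\Psi_t[g_t]$. Then $Dv_t$ is bounded in $L^2$, so $\W_tg_t=\psi-\gamma v_t$ is also bounded in $L^2(\omega_t)^4$. By Lemmas \ref{lem:vanish} and \ref{lem:stop}, $g_t\omega_t\rightharpoonup0$. Hence $\psi_t(-i)\rightharpoonup\psi_0$.

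For real $\lambda$ we have $\|\psi_t(\lambda)\|^2=\operatorname{Im}\langle f,\psi_t(\lambda)\rangle$. Poisson's formula now gives
\[
\frac1\pi\int_\R\|\psi_t(\lambda)-\psi_0\|^2\frac{d\lambda}{1+\lambda^2}
=\operatorname{Im}\langle f,\psi_t(-i)\rangle-2\operatorname{Re}\langle\psi_0,\psi_t(-i)\rangle+\|\psi_0\|^2,
\]
and the right side tends to zero.

The final assertion of the theorem follows from (i), (ii) and (R2). \qed

\subsection{Arbitrary compact sets}
The last result needs no assumption on the Hausdorff measure of the set. We say that a sequence of regular measures $\omega_n$ \emph{concentrates on} a compact set $E$ if the $\omega_n$ have a common growth constant and $\sup_{x\in\supp\omega_n}\dist(x,E)\to0$.

\begin{theorem}\label{thm:cap}
Let $E\subset\R^3$ be a compact set of zero volume, and fix $A$ with $d<0$. The following are equivalent.
\begin{itemize}
\item[(i)] $E$ is removable for Lipschitz harmonic functions.
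\item[(ii)] No nonzero measure on $E$ with quadratic growth carries a non-degenerate $\delta$-interaction.
\item[(iii)] $H+A\omega_n\to H$ for every sequence of regular measures concentrating on $E$.
\end{itemize}
If $\mathcal H^2(E)<\infty$, they hold exactly when $E$ is purely unrectifiable.
\end{theorem}

\textbf{Proof.} Assume (i). By (R4) and Lemma \ref{lem:stop}, every measure $\omega$ on $E$ with quadratic growth is carried by $Z(\omega)$. So (ii) follows from Lemma \ref{lem:rank}. For (iii), apply Proposition \ref{prop:compact} to weakly convergent subsequences of $\omega_n$. Each resulting limit operator has only zero densities, and so equals $H$.

Now assume that (i) fails, and take the measure $\omega$ given by (R4). Let $\W'$ be a weak operator limit point of $i\alpha\cdot R_r$ as $r\to0$. It is bounded and self-adjoint, it anticommutes with $\beta$, and $[\varphi,\W']=K_\varphi$. The proof of Theorem \ref{thm:rect}(ii) then gives a non-degenerate $\delta$-interaction on $\omega$. So (ii) fails.

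Next let $\omega_n=(\rho_{1/n}*\omega)\,dx$, and suppose that $H+A\omega_n\to H$. In Proposition \ref{prop:compact} take $f=(H-i)v$, where $v\in C_c^\infty(\R^3)^4$ equals a constant unit vector on $B_0$. Then $g_n\omega_n\to0$ in $H^{-1}$ and $v_n\rightharpoonup v$ in $H^1$. Pair \eqref{trans} with $\beta g_n$ and take real parts. Since $\operatorname{Re}\langle\beta g_n,\W_ng_n\rangle=0$ and the matrix $\beta A^{-1}$ is definite,
\[
\|g_n\|^2\le C|\langle\beta g_n,\gamma v_n\rangle|\le C\|g_n\omega_n\|_{H^{-1}}\|v_n\|_{H^1}\longrightarrow0.
\]
By Lemma \ref{lem:lift}(i) the operators $\W_n$ are uniformly bounded. So \eqref{trans} gives $\|\gamma v_n\|_{L^2(\omega_n)}\to0$. On the other hand $v_n\to v$ in $H^{3/4}_{\mathrm{loc}}$, so Lemma \ref{lem:basic}(i) gives $\|\gamma v_n\|^2_{L^2(\omega_n)}\to\omega(\R^3)>0$. This contradiction shows that (iii) fails.

The last assertion is contained in (R4). \qed

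\begin{remark}
Even impenetrable walls can become invisible. Let $E$ be the Cantor set obtained from the unit cube by repeatedly keeping the eight corner cubes of ratio $8^{-1/2}$. It has finite area. It is purely unrectifiable, because its projections on the three coordinate planes have zero area.

Let $\Sigma_n$ be the union of the spheres inscribed in the $8^n$ cubes of generation $n$. Their surface measures concentrate on $E$, and their total area is $\pi$ for every $n$. The operator $H+2\beta\delta_{\Sigma_n}$ generates confinement \cite{AMV2}: it is a direct sum of MIT bag operators inside and outside the spheres. By Theorem \ref{thm:cap} it nevertheless converges to $H$ in the norm resolvent sense.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AMV1} N. Arrizabalaga, A. Mas, L. Vega, \emph{Shell interactions for Dirac operators}, J. Math. Pures Appl. 102 (2014).

\bibitem{AMV2} N. Arrizabalaga, A. Mas, L. Vega, \emph{Shell interactions for Dirac operators: on the point spectrum and the confinement}, SIAM J. Math. Anal. 47 (2015).

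\bibitem{BEHL} J. Behrndt, P. Exner, M. Holzmann, V. Lotoreichik, \emph{On Dirac operators in $\R^3$ with electrostatic and Lorentz scalar $\delta$-shell interactions}, arXiv:1901.11323.

\bibitem{BHS1} J. Behrndt, M. Holzmann, C. Stelzer-Landauer, \emph{Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, I. Qualitative results}, arXiv:2308.13344.

\bibitem{BHS2} J. Behrndt, M. Holzmann, C. Stelzer-Landauer, \emph{Approximation of Dirac operators with $\delta$-shell potentials in the norm resolvent sense, II. Quantitative results}, arXiv:2507.01482.

\bibitem{BHSS} J. Behrndt, M. Holzmann, C. Stelzer-Landauer, G. Stenzel, \emph{Boundary triples and Weyl functions for Dirac operators with singular interactions}, Rev. Math. Phys. 36 (2024).

\bibitem{B} B. Benhellal, \emph{Spectral analysis of Dirac operators with delta interactions supported on the boundaries of rough domains}, arXiv:2104.09956.

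\bibitem{BKMP} B. Benhellal, N. K\"orner, D. Machado, K. Pankrashkin, \emph{MIT bag model and infinite mass limit in non-smooth domains}, arXiv:2609.08791.

\bibitem{BPZ} B. Benhellal, K. Pankrashkin, M. Zreik, \emph{On the self-adjointness of two-dimensional relativistic shell interactions}, arXiv:2307.12772.

\bibitem{CM} V. Chousionis, P. Mattila, \emph{Boundedness and convergence for singular integrals of measures separated by Lipschitz graphs}, arXiv:0804.0405.

\bibitem{DT} D. D\c{a}browski, X. Tolsa, \emph{The measures with $L^2$-bounded Riesz transform and the Painlev\'e problem}, arXiv:2402.08615.

\bibitem{Da} G. David, \emph{Wavelets and singular integrals on curves and surfaces}, Lecture Notes in Math. 1465, Springer, 1991.

\bibitem{DS} G. David, S. Semmes, \emph{Analysis of and on uniformly rectifiable sets}, Math. Surveys Monogr. 38, Amer. Math. Soc., 1993.

\bibitem{EL} M. J. Esteban, M. Loss, \emph{Self-adjointness for Dirac operators via Hardy--Dirac inequalities}, J. Math. Phys. 48 (2007).

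\bibitem{HOP} M. Holzmann, T. Ourmi\`eres-Bonafos, K. Pankrashkin, \emph{Dirac operators with Lorentz scalar shell interactions}, Rev. Math. Phys. 30 (2018).

\bibitem{MP} A. Mas, F. Pizzichillo, \emph{Klein's paradox and the relativistic $\delta$-shell interaction in $\R^3$}, Anal. PDE 11 (2018).

\bibitem{MV} P. Mattila, J. Verdera, \emph{Convergence of singular integrals with general measures}, arXiv:0711.1291.

\bibitem{Mu} T. Murai, \emph{A real variable method for the Cauchy transform, and analytic capacity}, Lecture Notes in Math. 1307, Springer, 1988.

\bibitem{NToV1} F. Nazarov, X. Tolsa, A. Volberg, \emph{On the uniform rectifiability of AD-regular measures with bounded Riesz transform operator: the case of codimension 1}, Acta Math. 213 (2014); arXiv:1212.5229.

\bibitem{NToV2} F. Nazarov, X. Tolsa, A. Volberg, \emph{The Riesz transform, rectifiability, and removability for Lipschitz harmonic functions}, Publ. Mat. 58 (2014); arXiv:1212.5431.

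\bibitem{NTV1} F. Nazarov, S. Treil, A. Volberg, \emph{Weak type estimates and Cotlar inequalities for Calder\'on--Zygmund operators on nonhomogeneous spaces}, Internat. Math. Res. Notices (1998).

\bibitem{NTV2} F. Nazarov, S. Treil, A. Volberg, \emph{The $Tb$-theorem on non-homogeneous spaces that proves a conjecture of Vitushkin}, arXiv:1401.2479.

\bibitem{Se} P. \v{S}eba, \emph{Klein's paradox and the relativistic point interaction}, Lett. Math. Phys. 18 (1989).

\bibitem{To1} X. Tolsa, \emph{Littlewood--Paley theory and the $T(1)$ theorem with non-doubling measures}, Adv. Math. 164 (2001); arXiv:math/0006039.

\bibitem{To2} X. Tolsa, \emph{Jump formulas for singular integrals and layer potentials on rectifiable sets}, arXiv:1811.07837.

\bibitem{Vo} A. Volberg, \emph{Calder\'on--Zygmund capacities and operators on nonhomogeneous spaces}, CBMS Regional Conf. Ser. in Math. 100, Amer. Math. Soc., 2003.

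\end{thebibliography}

\end{document}
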